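\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\embeds}[1]{\hookrightarrow_{#1}}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Low distortion embeddings of $C(K)$ spaces]{Low distortion embeddings of $C(K)$ spaces:\\ linear quotients and arbitrary ordinals}
\author{Claude}
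\date{Autonomous unpublished manuscript}

\begin{abstract}
If $L$ is a metrizable compact space and $C(L)$ embeds with distortion $D<2$ into a separable Banach space $X$, then $C(L)$ is $\frac{D}{2-D}$-isomorphic to a linear quotient of $X$, and this constant is optimal. For every ordinal $\alpha\geq 2$, the best distortion of $C([0,\omega^\alpha])$ in the spaces $C(K)$ with $K^{(\alpha)}=\emptyset$ is infinite if $\alpha$ is an uncountable cardinal, and equals $2$ otherwise.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{distortion} of an injective map $f$ between metric spaces is the product $\Lip(f)\Lip(f^{-1})$. For a metric space $(M,d)$ and a Banach space $X$, we write $M\embeds{D}X$ if some $f:M\to X$ satisfies $d(x,y)\leq\norm{f(x)-f(y)}\leq Dd(x,y)$ for all $x,y\in M$. The infimum of such $D$ is denoted by $c_X(M)$, with $\inf\emptyset=\infty$. Banach spaces are real, compact spaces are Hausdorff, and $K^{(\alpha)}$ is the Cantor--Bendixson derivative of order $\alpha$. For a zero-dimensional compact space $L$ we put
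\[
G(L)=\big\{x\in C(L):x(L)\subset\set{-2,-1,0,1,2}\big\}.
\]
This is a bounded uniformly discrete subset of $C(L)$, and it is countable when $L$ is metrizable.

Proch\'azka and S\'anchez-Gonz\'alez~\cite[Theorem~1]{PS} constructed, for each $\alpha<\omega_1$, a countable uniformly discrete subset of $C([0,\omega^\alpha])$ whose embeddability into $C(K)$ with distortion less than $2$ forces $K^{(\alpha)}\neq\emptyset$. For other target spaces they deduced a lower bound on the Szlenk index. We improve their theorem in two directions. Theorem~\ref{t:quotient} treats arbitrary targets: for metrizable $L$, the space $G(L)$ embeds with distortion less than $2$ into some renorming of a separable Banach space $X$ \emph{if and only if} $C(L)$ is isomorphic to a quotient of $X$. Theorem~\ref{t:ordinals} treats arbitrary ordinals, and gives the optimal constant for each of them.

When the target is a $C(K)$ space, the relevant classical result is due to Holszty\'nski~\cite{Hol} and Jarosz~\cite{Jar}: if $C(L)$ embeds linearly into $C(K)$ with distortion less than $2$, then $L$ is a continuous image of a closed subset of $K$. Galego and Porto da Silva~\cite{GP} obtained a version for Lipschitz embeddings of the whole space. Thus the new point in Theorem~\ref{t:quotient}~(a) is only that the bounded discrete set $G(L)$ suffices. It shows that $C([0,\omega^\alpha\cdot n])$ has a uniformly discrete subset which needs distortion at least $2$ in $C([0,\omega^\alpha\cdot m])$ whenever $m<n$, a case left open in~\cite{PS}.

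For general targets, embeddings of suitable graphs with distortion less than $2$ are known to detect, up to renorming, the containment of $\ell_1$ and non-reflexivity \cite{PS2,Pro}. Sar\i~\cite[Proposition~7]{Sari} recently proved that if the integer grid of radius $2$ in $c_0$ embeds into $X^*$ with distortion less than $2$, then $X$ contains $\ell_1$. These results rest on the same use of the triangle inequality, which goes back to \cite{Aha,Bau} and is also the starting point of Lemma~\ref{l:key}. Our conclusion is closer to Figiel's theorem~\cite{Fig}, by which a Banach space that embeds isometrically into $X$ is a linear quotient of a subspace of $X$. For separable $C(L)$ this survives every distortion less than $2$ (Corollary~\ref{c:coarse}). It does not survive distortion $2$, because $M\embeds{2}c_0$ for every separable metric space $M$ by a theorem of Kalton and Lancien~\cite{KL}. For nonseparable $C(L)$ it can fail at any distortion greater than $1$ (Proposition~\ref{p:nonmetrizable}).

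As for uncountable ordinals, $C([0,\omega_1])$ is known not to embed uniformly into any $c_0(\Gamma)$ (Pelant, Holick\'y and Kalenda~\cite{PHK}), nor into $\ell_\infty$ (Kalton~\cite{Kal11}). The infinite values in Theorem~\ref{t:ordinals} come from Kalton's interlacing graphs. The finite ones come from a transfinite variant of the construction in~\cite{KL}.

Section~\ref{s:main} contains the two theorems and their proofs. Section~\ref{s:concluding} collects some consequences and the nonseparable counterexample.

\section{Main theorems}\label{s:main}

\begin{thm}\label{t:quotient}
Let $L$ be a zero-dimensional compact space, let $X$ be a Banach space and let $1\leq D<2$.
\begin{itemize}
\item[(a)] If $K$ is compact and $G(L)\embeds{D}C(K)$, then $L$ is a continuous image of a closed subset of $K$. In particular, $\abs{K^{(\alpha)}}\geq\abs{L^{(\alpha)}}$ for every ordinal $\alpha$.
\item[(b)] If $L$ is metrizable, $X$ is separable and $G(L)\embeds{D}X$, then $C(L)$ is $\frac{D}{2-D}$-isomorphic to a quotient of $X$.
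\item[(c)] Conversely, if $C(L)$ is isomorphic to a quotient of a subspace of $X$, then $G(L)$ embeds isometrically into $X$ with an equivalent norm.
\item[(d)] The constant $\frac{D}{2-D}$ in (b) cannot be replaced by a smaller one depending only on $D$, even under the assumption $C(L)\embeds{D}X$.
\end{itemize}
\end{thm}

\begin{thm}\label{t:ordinals}
For every ordinal $\alpha\geq2$,
\[
\min\big\{c_{C(K)}(C([0,\omega^\alpha])):K\text{ compact},\ K^{(\alpha)}=\emptyset\big\}=
\begin{cases}
\infty&\text{if $\alpha$ is an uncountable cardinal},\\
2&\text{otherwise}.
\end{cases}
\]
The same holds with $C([0,\omega^\alpha])$ replaced by its uniformly discrete subset $C([0,\omega^\alpha],\Z)$.
\end{thm}

We first use the embedding to map a weak$^*$ compact subset of $X^*$ onto $L$. Restriction to a large set on which this map is injective will give the quotient operator. We then construct the examples for (d), and finally prove the two estimates needed for uncountable ordinals.

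For $1\leq D<2$ we write $\theta=\frac{2-D}{D}$. Recall that $C(L)$ is $\lambda$-isomorphic to a quotient of $X$ exactly when there is an operator $Q:X\to C(L)$ with $\norm{Q}\leq1$ and $\norm{Q^*\mu}\geq\norm{\mu}/\lambda$ for all $\mu\in C(L)^*$.

\subsection{Construction of a continuous map onto $L$}
In this subsection either $L$ is any compact space and $M=C(L)$, or $L$ is zero-dimensional and $M=G(L)$. Let $A=\set{a\in M:\norm{a}\leq1}$. Urysohn's lemma in the first case, and clopen sets in the second, give the following two properties.
\begin{itemize}
\item[(P1)] If $U\subset L$ is open and $t\in U$, there is $u\in M$ with $0\leq u\leq2$, $u(t)=2$ and $u=0$ outside~$U$.
\item[(P2)] If $P,N\subset L$ are closed and disjoint, there is $a\in A$ which equals $1$ on a neighbourhood of $P$ and $-1$ on a neighbourhood of $N$.
\end{itemize}

\begin{lem}\label{l:key}
Let $1\leq D<2$ and let $f:M\to X$ satisfy
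\begin{equation}\label{e:two}
\norm{f(x)-f(y)}\leq D\ \text{ if }\norm{x-y}\leq1,\qquad
\norm{f(x)-f(y)}\geq4\ \text{ if }\norm{x-y}=4.
\end{equation}
Let $W\subset B_{X^*}$ be weak$^*$ compact with $\norm{z}=\max_{w\in W}w(z)$ for all $z\in X$. Then there are a weak$^*$ compact set $F\subset W$, a continuous surjection $\pi:F\to L$ and vectors $z_a\in B_X$, $a\in A$, such that for $w\in F$, $a\in A$ and $\sigma=\pm1$,
\begin{equation}\label{e:sign}
\sigma w(z_a)\geq\theta\quad\text{whenever $a=\sigma$ on a neighbourhood of $\pi(w)$.}
\end{equation}
\end{lem}

\begin{proof}
Put $z_a=(f(a)-f(-a))/(2D)$. Comparing with $f(0)$ gives $\norm{z_a}\leq1$, and clearly $z_{-a}=-z_a$. Let $U_a$ be the interior of $\set{t\in L:a(t)=1}$, and let
\[
R=(L\times W)\setminus\bigcup_{a\in A}\big(U_a\times\set{w\in W:w(z_a)<\theta}\big).
\]
This is a compact set.

We claim that for each $t\in L$ there is $w$ with $(t,w)\in R$. By compactness of $W$, it suffices to take $a_1,\dots,a_k\in A$ with $t\in U:=\bigcap_iU_{a_i}$ and to find $w\in W$ such that $w(z_{a_i})\geq\theta$ for all $i$. Let $u$ be given by (P1). Then $\norm{u-a_i}\leq1$ for all $i$, and $\norm{u-(-u)}=4$. Choose $w\in W$ with $w(f(u)-f(-u))\geq4$. By \eqref{e:two},
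\[
w(f(a_i)-f(-a_i))\geq4-\norm{f(u)-f(a_i)}-\norm{f(-u)-f(-a_i)}\geq4-2D=2D\theta,
\]
which proves the claim.

Next, suppose that $(t,w)\in R$ and $(t',w)\in R$ with $t\neq t'$. By (P2) there is $a\in A$ with $t\in U_a$ and $t'\in U_{-a}$. Then $w(z_a)\geq\theta$ and $-w(z_a)\geq\theta$, which is absurd.

Hence $R=\set{(\pi(w),w):w\in F}$ for a compact set $F\subset W$ and a surjection $\pi:F\to L$. The map $\pi$ is continuous because its graph is compact. The definition of $R$, applied to $\sigma a$, gives \eqref{e:sign}.
\end{proof}

\subsection{Injective restrictions of a continuous surjection}

\begin{defn}\label{d:derivation}
Let $\pi:F\to L$ be a continuous surjection between compact spaces. Put $F_0=F$. Let $F_{\beta+1}$ consist of those $p\in F_\beta$ which have no relative neighbourhood in $F_\beta$ on which $\pi$ is constant. For limit $\beta$, put $F_\beta=\bigcap_{\gamma<\beta}F_\gamma$.
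\end{defn}

\begin{lem}\label{l:derivation}
For every ordinal $\beta$, the set $F_\beta$ is closed, $F_\beta\subset F^{(\beta)}$ and $\pi(F_\beta)\supset L^{(\beta)}$.
\end{lem}

\begin{proof}
The first two assertions are immediate by induction. For the third, the limit step follows from the compactness of the fibres of $\pi$. Assume it for $\beta$, and let $t\in L^{(\beta+1)}$. Then $t$ lies in the closure of $\pi(F_\beta\setminus\pi^{-1}(t))$. Since $\pi$ is a closed map, $t=\pi(p)$ for some $p$ in the closure of $F_\beta\setminus\pi^{-1}(t)$. Such a point belongs to $F_{\beta+1}$.
\end{proof}

\begin{lem}\label{l:section}
Let $\pi:F\to L$ be a continuous surjection between compact metric spaces. Then $\pi$ is injective on some compact set $H\subset F$ which is homeomorphic to $L$ if $L$ is countable, and to the Cantor set if $L$ is uncountable.
\end{lem}

\begin{proof}
We show by induction on $\beta<\omega_1$ that for every $p\in F_\beta$ and every open $V\subset F$ containing $p$, there is a compact $H\subset V$ such that $p\in H^{(\beta)}$ and $\pi$ is injective on $H$.

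For $\beta=0$ take $H=\set{p}$. For $\beta>0$ fix a nondecreasing sequence $(\beta_k)$ with $\sup_k(\beta_k+1)=\beta$. Since $p\in F_{\beta_k+1}$, there are $p_k\in F_{\beta_k}\cap V$ with $p_k\to p$ and $\pi(p_k)\neq\pi(p)$. After passing to a subsequence, the points $\pi(p_k)$ are distinct. They converge to $\pi(p)$, so they have pairwise disjoint open neighbourhoods $U_k$ which miss $\pi(p)$. The inductive hypothesis gives compact sets $H_k\subset V\cap\pi^{-1}(U_k)$ of diameter at most $1/k$ such that $p_k\in H_k^{(\beta_k)}$ and $\pi$ is injective on $H_k$. Then $H=\set{p}\cup\bigcup_kH_k$ is compact and $\pi$ is injective on $H$. Moreover $p\in H^{(\beta_k+1)}$ for all $k$, so $p\in H^{(\beta)}$.

If $L$ is countable, there is $\alpha<\omega_1$ such that $L^{(\alpha)}$ has a finite number $n\geq1$ of points. By Lemma~\ref{l:derivation}, each of them has a preimage in $F_\alpha$. Apply the above to these $n$ preimages, using neighbourhoods with disjoint images, and let $H$ be the union of the resulting sets. Then $\abs{H^{(\alpha)}}\geq n$, and equality holds because $\pi$ embeds $H$ into $L$. By the Mazurkiewicz--Sierpi\'nski theorem \cite[Theorem~8.6.10]{Sem}, the pair $(\alpha,n)$ determines a countable compact space up to homeomorphism. So $H$ is homeomorphic to $L$.

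If $L$ is uncountable, no $L^{(\beta)}$ is empty, so the sets $F_\beta$ stabilize at a nonempty compact set $P$. The map $\pi$ is constant on no nonempty relatively open subset of $P$. Hence every such subset contains two closed balls of $P$, of arbitrarily small positive radius, with disjoint images. Iterating this, we obtain a Cantor scheme, and $\pi$ is injective on the Cantor set it defines.
\end{proof}

\subsection{Spaces with no better quotient}
The last step of the next proof is the known estimate $2n+1$ for the distance from $C([0,\omega^n])$ to $c_0$ (see~\cite{CG}), in a form that applies to quotients.

\begin{lem}\label{l:sharp}
Let $1\leq D<2$, $n\in\N$ and $L=[0,\omega^n]$. There is a Banach space $X$ isomorphic to $c_0$ such that $C(L)\embeds{D}X$, and such that $C(L)$ can be $\lambda$-isomorphic to a quotient of $X$ only if
\[
\frac1\lambda\leq\theta+\frac1{2n+1}.
\]
\end{lem}

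\begin{proof}
We identify $L$ with the tree of sequences in $\N$ of length at most $n$. Its topology is generated by the sets $V_t=\set{s:s\text{ extends }t}$ and their complements. In particular, $t^\frown k\to t$ as $k\to\infty$. For $u\in C(L)$ put
\[
Su(\emptyset)=u(\emptyset),\qquad Su(t^\frown k)=\tfrac12\big(u(t^\frown k)-u(t)\big).
\]
Then $\norm{Su}_\infty\leq\norm{u}_\infty\leq(2n+1)\norm{Su}_\infty$. The functions $\chi_{V_t}$ span a dense subspace of $C(L)$, and $S\chi_{V_t}$ is a nonzero multiple of the unit vector $e_t$. So $S$ is an isomorphism onto the space $c_0$ indexed by the tree. Let $X=C(L)\oplus c_0$ with the norm
\[
\norm{(u,v)}=\max\big\{\theta\norm{u}_\infty+\norm{v}_\infty,\ \norm{Su}_\infty\big\}.
\]

By~\cite{KL} there is $g:C(L)\to c_0$ with $\norm{x-y}\leq\norm{g(x)-g(y)}\leq2\norm{x-y}$. Put $f(x)=(Dx,(D-1)g(x))$. Since $\theta D+(D-1)=1$, $\theta D+2(D-1)=D$ and $\norm{S}\leq1$, we have $\norm{x-y}\leq\norm{f(x)-f(y)}\leq D\norm{x-y}$.

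Now let $Q:X\to C(L)$ satisfy $\norm{Q}\leq1$ and $\norm{Q^*\mu}\geq\norm{\mu}/\lambda$ for all $\mu$. The isomorphism $J:c_0\oplus_\infty c_0\to X$ given by $J(v',v)=(S^{-1}v',v)$ has $\norm{J^{-1}}\leq1$ and $\norm{J}\leq\theta(2n+1)+1$. The vectors $y_t=J^*Q^*\delta_t\in\ell_1$ therefore satisfy
\[
\norm{y_t}\leq\theta(2n+1)+1,\qquad\norm{y_\emptyset}\geq1/\lambda,\qquad\norm{y_{t^\frown k}-y_t}\geq2/\lambda.
\]
Since $y_{t^\frown k}\to y_t$ coordinatewise in $\ell_1$, we get $\liminf_k\norm{y_{t^\frown k}}\geq\norm{y_t}+2/\lambda$. Applying this $n$ times gives $(2n+1)/\lambda\leq\theta(2n+1)+1$.
\end{proof}

\subsection{Interlacing sequences of ordinals}
In this subsection $\kappa$ is a regular uncountable cardinal, and $K$ is a compact space \emph{no closed subset of which maps continuously onto $[0,\kappa]$}. We put $W=\set{\pm\delta_s:s\in K}$. The first half of the next proof is Arhangel'ski\u\i's construction of a free sequence.

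\begin{lem}\label{l:limit}
For every bounded family $(g_\eta)_{\eta<\kappa}$ in $C(K)$ there is $g\in C(K)$ such that $w(g)\geq\liminf_{\eta\to\kappa}w(g_\eta)$ for all $w\in W$. In particular, $\norm{g}\leq\sup_\eta\norm{g_\eta}$.
\end{lem}

\begin{proof}
We first show that the union $E$ of an increasing family $(E_\gamma)_{\gamma<\kappa}$ of closed subsets of $K$ is closed. Suppose that $s\in\overline E\setminus E$. By recursion on $\xi<\kappa$ we choose closed neighbourhoods $U_\xi$ of $s$ and points $s_\xi$ with
\[
U_\xi\cap\overline{\set{s_\eta:\eta<\xi}}=\emptyset,\qquad s_\xi\in E\cap\bigcap_{\eta\leq\xi}U_\eta.
\]
By regularity, each subset of $E$ of cardinality less than $\kappa$ lies in one $E_\gamma$. This gives $U_\xi$. The sets $U_\eta$, $\eta\leq\xi$, have fewer than $\kappa$ finite intersections, and each of these meets $E$. So they all meet one compact set $E_\gamma$, and this gives $s_\xi$.

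Let $H$ be the closure of $\set{s_\eta:\eta<\kappa}$, and let $H_\xi$ be the closure of $\set{s_\eta:\eta\leq\xi}$. The set $H_\xi$ is clopen in $H$, its complement being $H\cap U_{\xi+1}$. For $p\in H$ let $\pi(p)$ be the least $\xi$ with $p\in H_\xi$, or $\kappa$ if there is none. Then $\pi^{-1}([0,\xi])=H_\xi$ for $\xi<\kappa$, so $\pi:H\to[0,\kappa]$ is continuous. Its range is closed and $\pi(s_\xi)=\xi$, so $\pi$ is onto. This contradicts the assumption on $K$.

Now let $\overline g=\limsup_\eta g_\eta$ and $\underline g=\liminf_\eta g_\eta$ pointwise. As $\kappa$ has uncountable cofinality,
\[
\set{s:\overline g(s)\leq c}=\bigcup_{\gamma<\kappa}\set{s:g_\eta(s)\leq c\text{ for all }\eta\geq\gamma}
\]
for each $c\in\R$, and this set is closed by the above. So $\overline g$ is lower semicontinuous, and likewise $\underline g$ is upper semicontinuous. Since $\underline g\leq\overline g$, the Kat\v etov--Tong insertion theorem \cite[1.7.15]{Eng} gives a continuous $g$ with $\underline g\leq g\leq\overline g$.
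\end{proof}

Let $[\kappa]^j$ be the set of strictly increasing sequences in $\kappa$ of length $j$. For $\bar a,\bar b\in[\kappa]^j$ we write $\bar a\prec\bar b$ if $a_1<b_1<a_2<\dots<a_j<b_j$, with the convention $\emptyset\prec\emptyset$. The next proof follows Kalton's argument for reflexive spaces~\cite{Kal07}, with Lemma~\ref{l:limit} in place of weak limits.

\begin{lem}\label{l:interlace}
Let $k\in\N$ and let $f:[\kappa]^k\to C(K)$ be a bounded map such that $\norm{f(\bar a)-f(\bar b)}\leq C$ whenever $\bar a\prec\bar b$. Then for every $\eps>0$ there are $\bar a,\bar b\in[\kappa]^k$ with $a_k<b_1$ and $\norm{f(\bar a)-f(\bar b)}\leq2C+2\eps$.
\end{lem}

\begin{proof}
Put $g_{\bar b}=f(\bar b)$ for $\bar b\in[\kappa]^k$. By Lemma~\ref{l:limit} and downward recursion on the length, choose $g_{\bar b}\in C(K)$ for all shorter sequences so that
\begin{equation}\label{e:liminf}
w(g_{\bar b})\geq\liminf_{\eta\to\kappa}w(g_{\bar b^\frown\eta})\qquad(w\in W).
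\end{equation}
It suffices to show that for each $\gamma<\kappa$ there is $\bar a\in[\kappa]^k$ with $a_1>\gamma$ and $\norm{f(\bar a)-g_\emptyset}\leq C+\eps$. Suppose that this fails for some $\gamma$. We prove the following statement for $j=k,k-1,\dots,0$.
\begin{itemize}
\item[$(*_j)$] For each $\bar a\in[\kappa]^j$ with all entries above $\gamma$, there is $w\in W$ such that $w(g_{\bar b}-g_\emptyset)\geq\eps$ whenever $\bar a\prec\bar b$.
\end{itemize}
For $j=k$, take $w$ norming $f(\bar a)-g_\emptyset$. Assume $(*_j)$ with $j\geq1$, and let $\bar a\in[\kappa]^{j-1}$ have all entries above $\gamma$. For large $\xi<\kappa$, let $w_\xi$ be given by $(*_j)$ for $\bar a^\frown\xi$. Let $w\in W$ be a weak$^*$ cluster point of $w_\xi$ as $\xi\to\kappa$. If $\bar a\prec\bar b$ and $\xi$ is large, then $\bar a^\frown\xi\prec\bar b^\frown\eta$ for all $\eta>\xi$. So $w_\xi(g_{\bar b}-g_\emptyset)\geq\eps$ by \eqref{e:liminf}, and the same inequality follows for $w$. This proves $(*_{j-1})$. But $(*_0)$ says that $0\geq\eps$.
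\end{proof}

\subsection{Construction of an embedding of $C([0,\beta])$}
As in~\cite{KL}, we separate two points at the first stage of an exhaustion that comes close to them. To keep the target compact space scattered, we use only minima and maxima over intervals.

\begin{lem}\label{l:upper}
Let $\beta$ be an ordinal of uncountable cardinality $\kappa$. There is a compact space $K$ with $\abs{K^{(\kappa)}}\leq1$ and $c_{C(K)}(C([0,\beta]))\leq2$.
\end{lem}

\begin{proof}
Let $L=[0,\beta]$ and enumerate $[0,\beta)=\set{t_\eta:\eta<\kappa}$. For $\xi\leq\kappa$ let $E_\xi$ be the linear span of $\one$ and the functions $\chi_{[0,t_\eta]}$, $\eta<\xi$. Let $\rho_\xi(x)$ be the distance from $x\in C(L)$ to $E_\xi$. At a limit stage, $E_\xi$ is the union of its predecessors, so $\xi\mapsto\rho_\xi(x)$ is nonincreasing and continuous on $[0,\kappa]$. By the Stone--Weierstrass theorem, $\rho_\kappa(x)=0$. For $a\leq b$ in $L$ and $\sigma=\pm1$ put
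\[
m^\sigma_{a,b}(x)=\min_{t\in[a,b]}\sigma x(t).
\]
This is continuous in $(a,b)$. Both $\rho_\xi$ and $m^\sigma_{a,b}$ are $1$-Lipschitz on $C(L)$.

\emph{The space $K$.} For $\xi<\kappa$ let $P_\xi$ be the closure of $\set{0,\beta}\cup\set{t_\eta,t_\eta+1:\eta\leq\xi}$ in $L$. Taking the closure does not change the cardinality of a set of ordinals, so $\abs{P_\xi}<\kappa$. The sets $P_\xi$ are closed and increasing, and each $[0,\xi]$ is open. Hence
\[
\Omega=\set{(\xi,a,b):\xi<\kappa,\ a,b\in P_\xi,\ a\leq b}
\]
is closed in the scattered space $[0,\kappa)\times L^2$. For $\gamma<\kappa$, the part of $\Omega$ where $\xi\leq\gamma$ is compact, open and of cardinality less than $\kappa$. So $\Omega$ is locally compact and $\Omega^{(\kappa)}=\emptyset$. Let $K$ be the one-point compactification of the disjoint union of $\Omega\times\Z^2\times\set{\pm1}$ and $\set{\pm1}$. Then $K^{(\kappa)}\subset\set{\infty}$.

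\emph{The map.} Fix $0<\eps<1$. For $k,j\in\Z$ and $u,\rho\in\R$ put $q=j\eps2^k$ and
\begin{align*}
\tau_{k,j}(u,\rho)&=\max\big\{0,\ \min\set{\rho-\eps2^k,\ 2^{k+3}-\abs{u-q}}\big\},\\
h_{k,j}(u,\rho)&=\max\big\{-\tau_{k,j}(u,\rho),\ \min\set{u-q,\ \tau_{k,j}(u,\rho)}\big\}.
\end{align*}
These functions are $1$-Lipschitz for the maximum norm of $\R^2$. For $x\in C(L)$ define $f(x)$ on $K$ by $f(x)(\infty)=0$, $f(x)(\sigma)=m^\sigma_{0,\beta}(x)$ and
\[
f(x)(\xi,a,b,k,j,\sigma)=h_{k,j}\big(m^\sigma_{a,b}(x),\rho_\xi(x)\big).
\]
If the last value has modulus at least $\delta>0$, then
\[
\rho_\xi(x)\geq\delta,\qquad\delta/8\leq2^k\leq\norm{x}/\eps,\qquad\abs{j}\eps2^k\leq\norm{x}+2^{k+3}.
\]
These conditions bound $\xi$ below $\kappa$ and leave finitely many pairs $(k,j)$. So $f(x)$ is continuous at $\infty$, and hence on $K$. The map $f:C(L)\to C(K)$ is $1$-Lipschitz.

\emph{The lower estimate.} Let $\norm{x-y}=4r>0$, and let $\zeta$ be the least ordinal such that $\min\set{\rho_\zeta(x),\rho_\zeta(y)}<r$. By continuity, $\zeta<\kappa$ and $\zeta$ is zero or a successor. By symmetry we may assume that $\norm{x-x'}<r$ for some $x'\in E_\zeta$. Choose $t\in L$ and $\sigma=\pm1$ with $\sigma(x(t)-y(t))=4r$. If $x'$ is constant on an interval $[a,b]$ containing $t$, then $u=m^\sigma_{a,b}(x)$ and $v=m^\sigma_{a,b}(y)$ satisfy $u\geq\sigma x(t)-2r$ and $v\leq\sigma y(t)$. Therefore
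\begin{equation}\label{e:gap}
2r\leq u-v\leq4r.
\end{equation}
If $\zeta=0$, we can take $[a,b]=L$, and we get $\norm{f(x)-f(y)}\geq2r$.

If $\zeta=\xi+1$, we can take $a,b\in P_\xi$, and we have $\rho_\xi(x),\rho_\xi(y)\geq r$. Choose $k$ with $2^k\leq r<2^{k+1}$, and then $j$ such that $q=j\eps2^k$ is within $\eps r$ of $(u+v)/2$. By \eqref{e:gap}, both $u-q$ and $q-v$ lie in $[(1-\eps)r,3r]$. Since $2^{k+3}>4r$, both $\tau_{k,j}(u,\rho_\xi(x))$ and $\tau_{k,j}(v,\rho_\xi(y))$ are at least $(1-\eps)r$. Thus at the point $(\xi,a,b,k,j,\sigma)$ we have $f(x)\geq(1-\eps)r$ and $f(y)\leq-(1-\eps)r$.

In both cases $\norm{f(x)-f(y)}\geq\frac{1-\eps}{2}\norm{x-y}$. As $K$ does not depend on $\eps$, the lemma follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:quotient}]
(a) Apply Lemma~\ref{l:key} with $W=\set{\pm\delta_s:s\in K}$. By \eqref{e:sign} with $a=\one$, we have $w(z_{\one})>0$ for all $w\in F$. So $F$ never contains both $\delta_s$ and $-\delta_s$, and it is therefore homeomorphic to a closed subset of $K$. The inequality between the derived sets follows from Lemma~\ref{l:derivation}.

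(b) Apply Lemma~\ref{l:key} with $W=B_{X^*}$, which is weak$^*$ metrizable, and take $H\subset F$ from Lemma~\ref{l:section}. Define $Q:X\to C(H)$ by $Qz(w)=w(z)$, so that $\norm{Q}\leq1$. Let $\mu\in C(H)^*$ and $\eps>0$. By the Hahn decomposition and regularity, there are disjoint compact sets $P,N\subset H$ such that $\mu$ is nonnegative on $P$, nonpositive on $N$, and $\abs{\mu}(H\setminus(P\cup N))<\eps$. Since $\pi$ is injective on $H$, the sets $\pi(P)$ and $\pi(N)$ are disjoint. Let $a\in A$ be given for them by (P2). By \eqref{e:sign}, $Qz_a\geq\theta$ on $P$ and $Qz_a\leq-\theta$ on $N$. Hence
\[
\norm{Q^*\mu}\geq\int_HQz_a\,d\mu\geq\theta(\norm{\mu}-\eps)-\eps.
\]
Letting $\eps\to0$, we see that $C(H)$ is $\theta^{-1}$-isomorphic to a quotient of $X$.

If $L$ is countable, $C(H)$ is isometric to $C(L)$. Otherwise $H$ is a Cantor set. By Milutin's lemma (see~\cite{Pel}), there are then a continuous surjection $\varphi:H\to L$ and an operator $T:C(H)\to C(L)$ of norm one with $T(x\circ\varphi)=x$ for all $x\in C(L)$. Thus $T^*$ is an isometric embedding, and $TQ$ is the required operator.

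(c) Let $Q$ be an operator from a closed subspace of $X$ onto $C(L)$. By the open mapping theorem there are $r>0$ and $f:G(L)\to rB_X$ with $Qf(x)=x$ for all $x$. Extend $Q$ to an operator $T:X\to\ell_\infty(L)$ by the Hahn--Banach theorem. Then $\abs{z}=\max\set{\norm{Tz},\norm{z}/(2r)}$ is an equivalent norm on $X$. Distinct points of $G(L)$ are at distance at least $1$, so $\abs{f(x)-f(y)}=\norm{x-y}$.

(d) Let $n\to\infty$ in Lemma~\ref{l:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ordinals}]
Let $L=[0,\omega^\alpha]$, so that $L^{(\alpha)}\neq\emptyset$. Since $G(L)\subset C(L,\Z)\subset C(L)$, Theorem~\ref{t:quotient}~(a) shows that all the distortions in question are at least $2$.

If $\alpha$ is countable, the value $2$ is attained with $K=[0,\omega]$ by~\cite{KL}. If $\alpha$ is uncountable and not a cardinal, let $\kappa=\abs{\alpha}=\abs{\omega^\alpha}$. Then $\kappa+1\leq\alpha$, so the space $K$ of Lemma~\ref{l:upper} satisfies $K^{(\alpha)}=\emptyset$ and gives the value $2$.

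Finally, let $\alpha$ be an uncountable cardinal and let $K^{(\alpha)}=\emptyset$. By compactness, $K^{(\gamma)}=\emptyset$ for some infinite $\gamma<\alpha$. The cardinal $\kappa=\abs{\gamma}^+\leq\alpha$ is regular and uncountable, and $K^{(\kappa)}=\emptyset$. Since $[0,\kappa]^{(\kappa)}\neq\emptyset$, Lemma~\ref{l:derivation} shows that no closed subset of $K$ maps continuously onto $[0,\kappa]$. For $\bar a\in[\kappa]^k$ put
\[
x_{\bar a}=\sum_{i=1}^k\chi_{[0,a_i]}\in C(L,\Z).
\]
Then $\norm{x_{\bar a}-x_{\bar b}}$ equals $1$ if $\bar a\prec\bar b$, and equals $k$ if $a_k<b_1$. If $f$ witnesses $C(L,\Z)\embeds{D}C(K)$ for some finite $D$, then Lemma~\ref{l:interlace}, applied to $\bar a\mapsto f(x_{\bar a})$, gives $k\leq2D$ for every $k\in\N$. This is impossible.
\end{proof}

\section{Concluding remarks}\label{s:concluding}

\begin{rem}
The last argument also excludes coarse embeddings and, when applied to $x_{\bar a}/k$, uniform embeddings. Thus for regular uncountable $\kappa$, a coarse or uniform embedding of $C([0,\kappa])$ into $C(K)$ already forces $[0,\kappa]$ to be a continuous image of a closed subset of $K$. In the other direction, Lemma~\ref{l:upper} gives embeddings of distortion $2+\eps$ for every $\eps>0$. We have not determined whether $\eps$ can be taken to be $0$.
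\end{rem}

If the whole space is embedded, even only at large distances, then $L$ need not be zero-dimensional.

\begin{cor}\label{c:coarse}
Let $L$ be any compact space and let $f:C(L)\to X$ satisfy
\[
\norm{x-y}-b\leq\norm{f(x)-f(y)}\leq D_0\norm{x-y}+b\qquad(x,y\in C(L))
\]
for some $b\geq0$ and $1\leq D_0<2$.
\begin{itemize}
\item[(a)] If $X=C(K)$, then $L$ is a continuous image of a closed subset of $K$. If moreover $L$ is metrizable, then $C(L)$ is linearly isometric to a subspace of $C(K)$.
\item[(b)] If $L$ is metrizable and $X$ is separable, then $C(L)$ is $\frac{D}{2-D}$-isomorphic to a quotient of $X$ for every $D\in(D_0,2)$, and also for $D=D_0$ if $b=0$.
\end{itemize}
\end{cor}

\begin{proof}
For $D$ as in (b) and large $\lambda$, the map $x\mapsto4f(\lambda x)/(4\lambda-b)$ satisfies \eqref{e:two}. The proofs of Theorem~\ref{t:quotient}~(a) and (b) use the embedding only through Lemma~\ref{l:key}, and zero-dimensionality only through (P1) and (P2). So they apply unchanged. For metrizable $L$, the two conclusions in (a) are equivalent by \cite{RS}.
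\end{proof}

The next statement extends the Szlenk index estimate of~\cite{PS} to all ordinals, and its proof does not need Zippin's lemma. Recall that $s_\eps$ removes from a weak$^*$ compact set all its relatively weak$^*$ open subsets of diameter at most $\eps$, and that $\Sz(X,\eps)>\alpha$ means $s_\eps^\alpha(B_{X^*})\neq\emptyset$.

\begin{cor}
Let $\alpha$ be any ordinal. If $G([0,\omega^\alpha])\embeds{D}X$ with $D<2$, then $\Sz(X,\eps)>\alpha$ for all $0<\eps<2(2-D)/D$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:key} with $W=B_{X^*}$. By (P2) and \eqref{e:sign}, points of $F$ with different images under $\pi$ are at distance at least $2\theta$. By induction, the sets of Definition~\ref{d:derivation} satisfy $F_\beta\subset s_\eps^\beta(B_{X^*})$. By Lemma~\ref{l:derivation}, $F_\alpha\neq\emptyset$.
\end{proof}

For countable $\alpha$, Theorem~\ref{t:quotient}~(b) says more than any bound on the Szlenk index. For instance, $G([0,\omega])$ embeds with distortion less than $2$ into no reflexive space, although reflexive spaces can have arbitrarily large index. Indeed, the closed span of the image would have $c_0$ as a quotient.

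It remains to examine the hypotheses of Theorem~\ref{t:quotient}~(b). If $X$ is not separable, the theorem still shows that $C(L)$ is isomorphic to a quotient of a subspace of $X$. The subspace cannot be omitted, since $c_0$ is not a quotient of $\ell_\infty$. If $L$ is not metrizable, even this weaker conclusion fails. The example below combines the Lipschitz lifting of Aharoni and Lindenstrauss~\cite{AL} with a splitting of an almost disjoint family in the spirit of Plebanek and Salguero-Alarc\'on~\cite{PSA}.

\begin{prop}\label{p:nonmetrizable}
For every $D>1$ there are a compact space $L$ with $L^{(3)}=\emptyset$, a Banach space $X$ and a bijection $f:C(L)\to X$ of distortion at most $D$, such that $C(L)$ is not isomorphic to a quotient of a subspace of $X$.
\end{prop}

\begin{proof}
Fix $0<\eps<1/4$ with $(1+4\eps)/(1-4\eps)\leq D$. Let $\mathcal B$ be an almost disjoint family of $\mathfrak c=2^{\aleph_0}$ infinite subsets of $\N$, and split each $B\in\mathcal B$ into two infinite sets $B^0,B^1$. Let $Z\subset\ell_\infty$ be the closed span of $c_0$, $\one$ and all the $\chi_{B^i}$. If $\psi\in Z^*$ vanishes on $c_0$, then
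\begin{equation}\label{e:summable}
\sum_{B,i}\abs{\psi(\chi_{B^i})}\leq\norm{\psi}.
\end{equation}
Hence $\abs{Z^*}=\mathfrak c$, and the operators from $Z$ to $\ell_\infty$ can be listed as $(T_\xi)_{\xi<\mathfrak c}$.

By recursion on $\xi<\mathfrak c$ we choose distinct sets $B_\xi\in\mathcal B$, pairs $(y_\xi,z_\xi)$ and functionals $\varphi_\xi\in\ell_\infty^*$. With $B=B_\xi$, the pair $(y_\xi,z_\xi)$ will be one of
\begin{equation}\label{e:pairs}
(\chi_{B^0},\chi_{B^0}),\quad(\chi_{B^1},\chi_{B^1}),\quad(\chi_B,\chi_B),\quad(\chi_B,\chi_B+\eps\chi_{B^1}).
\end{equation}
We shall arrange that
\begin{equation}\label{e:kill}
\varphi_\xi(y_\xi)=1,\qquad\varphi_\xi\circ T_\xi\text{ vanishes on $c_0$, at $\one$, and at $z_\eta$ for all $\eta<\mathfrak c$.}
\end{equation}

At step $\xi$, let $E$ be the closed span of $T_\xi(c_0)$, $T_\xi\one$ and the vectors $T_\xi z_\eta$, $\eta<\xi$. Its density is less than $\mathfrak c$. Choose a set $B=B_\xi$ not used before, such that $\varphi_\eta(T_\eta\chi_{B^i})=0$ for all $\eta<\xi$ and $i=0,1$, and such that $\chi_{B^0},\chi_{B^1}$ are linearly independent modulo $E$. The first condition excludes fewer than $\mathfrak c$ sets by \eqref{e:summable}. So does the second, because unit vectors in the spans of $\set{\chi_{B^0},\chi_{B^1}}$ for different $B$ are at distance at least $1$.

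Suppose that $y\in E+\R T_\xi z$ for each pair $(y,z)$ in \eqref{e:pairs}. The first two pairs give $T_\xi\chi_{B^i}=\lambda_i\chi_{B^i}$ modulo $E$, with $\lambda_i\neq0$. The third then gives $\lambda_0=\lambda_1$, and the fourth gives $\lambda_0=(1+\eps)\lambda_1$, a contradiction. So we can choose $(y_\xi,z_\xi)$ with $y_\xi$ outside the closed subspace $E+\R T_\xi z_\xi$. Let $\varphi_\xi$ vanish on this subspace and satisfy $\varphi_\xi(y_\xi)=1$. This gives \eqref{e:kill} for $\eta\leq\xi$, and the later choices of $B_\eta$ give it for $\eta>\xi$.

Let $Y_0$ be the linear span of $c_0$, $\one$ and the $y_\xi$, and let $X_0$ be that of $c_0$, $\one$ and the $z_\xi$. Let $X$ be the closure of $X_0$. The closure of $Y_0$ is $C(L)$, where $L$ is the one-point compactification of the Mr\'owka space of an almost disjoint family; in particular $L^{(3)}=\emptyset$. Any operator from a subspace of $X$ into $C(L)\subset\ell_\infty$ extends to some $T_\xi$. By \eqref{e:kill}, its range misses $y_\xi$.

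It remains to define $f$. Write $z_\xi=y_\xi+\eps\chi_{N_\xi}$, where $N_\xi$ is $B_\xi^1$ or empty. Each $x\in Y_0$ is uniquely a finite sum $v+\lambda\one+\sum_\xi a_\xi y_\xi$ with $v\in c_0$, and $\abs{a_\xi}\leq2\norm{x}$. Put
\[
R(x)(n)=\max\big(\set{0}\cup\set{a_\xi:n\in N_\xi}\big)+\min\big(\set{0}\cup\set{a_\xi:n\in N_\xi}\big).
\]
The map $R:Y_0\to\ell_\infty$ is $4$-Lipschitz and does not depend on $v$. By almost disjointness, $R(x)-\sum_\xi a_\xi\chi_{N_\xi}$ has finite support. So $f(x)=x+\eps R(x)$ maps $Y_0$ onto $X_0$, with distortion at most $(1+4\eps)/(1-4\eps)$. It extends to the required bijection between the closures.
\end{proof}

\end{document}
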